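\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Progressions and symmetric sets]{On Roth's theorem and symmetric subsets in connected compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ms}{ms}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

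\begin{abstract}
We study the reflections $x\mapsto yx^{-1}y$ of a connected compact group and the three-term progressions that they define.

In the first part we prove Roth's theorem for these groups with a bound independent of the group. If a set has Haar measure at least $\delta$, then it contains $x,xg,xg^2$ for a proportion at least $c(\delta)>0$ of the pairs $(x,g)$. In particular, the analogue for connected compact groups of a question of Bergelson and Rodr\'iguez-Mart\'in on recurrence along squares has a uniform positive answer.

In the second part we address the problem of Banakh and Protasov on the measure $\ms(G,r)$ of the monochromatic symmetric set guaranteed in every measurable $r$-colouring of $G$. For a nontrivial connected compact group and $r\geqslant2$, we show that the abelian formula $\ms(G,r)=r^{-2}$ holds if and only if $G$ has no irreducible representation of quaternionic type. For infinite powers of $\mathrm{SU}(2)$, even the exponent $2$ fails.
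\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact group with normalized Haar measure $m$. Every $y\in G$ determines a reflection
$$s_y\colon G\to G,\qquad s_y(x)=yx^{-1}y,$$
and the triples $(x,y,s_y(x))$ are exactly the progressions $(x,xg,xg^2)$. For connected $G$, we ask how many progressions a set of given measure must contain, and how large a part of it must be preserved by a single reflection.

\subsection{Overview}
In the abelian case, Roth's theorem \cite{Roth} and the averaging argument of Varnavides \cite{Var} lead to a lower bound on the proportion of progressions that depends only on the measure of the set. For arbitrary finite groups, Solymosi \cite{Sol} obtained Roth-type existence theorems. Counting results are available for quasirandom groups, that is, groups with no nontrivial representations of small dimension. After work of Tao \cite{Tao} and Peluse \cite{Pel}, it was shown by Bhangale, Harsha, and Roy \cite{BHR} that three-term progressions mix in all finite quasirandom groups.

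Between the abelian and the quasirandom groups, even the pair of endpoints $(x,xg^2)$ causes difficulty. Bergelson and Rodr\'iguez-Mart\'in \cite[Question 1.36]{BRM} ask whether the average of $\mu(Y\cap T_g^2Y)$ is positive for every measure-preserving action of a countable amenable group and every set $Y$ of positive measure. They confirm this for finitely generated nilpotent groups and for several other classes. For compact groups, the point of the corresponding question is uniformity in the group.

\begin{problem}\label{prob: roth}
Is there, for each $\delta>0$, a constant $c(\delta)>0$ such that every set of measure at least $\delta$ in a connected compact group contains $x$ and $xg^2$ for a proportion at least $c(\delta)$ of the pairs $(x,g)$? Can one require it to contain $xg$ as well?
\end{problem}

The same reflections appear in the Ramsey theory of symmetry developed by Banakh, Verbitsky, and Vorobets \cite{BVV}. A subset of $G$ is \emph{symmetric} if it is preserved by some $s_y$. The largest subset of $A$ preserved by $s_y$ is $A\cap s_y(A)$. The \emph{maximal symmetry number} is
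$$\ms(G,r):=\inf_{A_1,\ldots,A_r}\;\max_{i\leqslant r}\;\sup_{y\in G}\;m\big(A_i\cap s_y(A_i)\big),$$
where the infimum runs over the partitions of $G$ into $r$ measurable, possibly empty, sets. For nontrivial connected compact abelian groups one has $\ms(G,r)=r^{-2}$; see \cite{BVV,BP}. Banakh and Protasov \cite{BP} discuss the following problem and give estimates. The later survey \cite{Ban} describes the non-commutative case as unfinished.

\begin{problem}\label{prob: ms}
Calculate $\ms(G,r)$ for connected non-commutative compact groups.
\end{problem}

The first thing to decide here is whether the abelian value persists.

\subsection{Abelian groups versus non-abelian groups}
Both problems involve the operator
$$Sf(x)=\int_G f(xg^2)\,dg=\int_G f(s_y(x))\,dy.$$
For abelian $G$ it is positive semidefinite. In general it has a negative eigenvalue for every irreducible representation of quaternionic type. The quaternion group of order $8$ already violates the abelian lower bound $\langle S1_A,1_A\rangle\geqslant m(A)^2$; see \cite[Section 1]{BRM}.

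On a fixed connected Lie group, an elementary estimate recovers this bound up to the factor $2^{-\dim G}$ (Lemma~\ref{lemma: squares}). The obstacle to uniformity is visible in the groups $\mathrm{SU}(2)^n$. Their dimensions are unbounded, they are not quasirandom, and $S$ has the eigenvalue $-1/2$ with multiplicity $4n$.

\subsection{Results of this paper}

\subsubsection*{Progressions}
We answer both parts of Problem~\ref{prob: roth} positively.

\begin{theorem}\label{thm: roth}
For every $\delta>0$ there is $c(\delta)>0$ such that, for every connected compact group $G$ and every measurable $f\colon G\to[0,1]$ with $\int f\geqslant\delta$,
$$\int_G\int_G f(x)f(xg)f(xg^2)\,dx\,dg\geqslant c(\delta).$$
\end{theorem}

We first treat the two endpoints (Theorem~\ref{thm: two points}). Simple factors of large dimension are handled by the spectrum of $S$, and the other factors by a reverse hypercontractive inequality that passes to products. There is no such inequality for all three points, because two of them determine the third. Instead, we show that the correlation between a set and its reflection hardly depends on the centre, once the torus coordinate and boundedly many simple factors of bounded dimension have been fixed. Roth's theorem for the integers then supplies progressions in the fixed coordinates.

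Three ingredients follow earlier work. Lemma~\ref{lemma: reverse} is a version of the reverse hypercontractivity of Mossel, Oleszkiewicz, and Sen \cite{MOS}. The Cauchy--Schwarz step in Lemma~\ref{lemma: decay} comes from \cite{Tao,Pel,BHR}. The energy increment is modelled on regularity lemmas for noisy influences, such as \cite{Jones}; see also \cite{HHM} for the use of influences in same-set problems on finite product spaces. We prove the versions that we need.

\subsubsection*{Maximal symmetry numbers}
We determine exactly when the abelian formula holds.

\begin{theorem}\label{thm: ms}
Let $G$ be a nontrivial connected compact group.
\begin{enumerate}
\item If no irreducible representation of $G$ is quaternionic, then $\ms(G,r)=r^{-2}$ for every $r\geqslant1$.
\item Otherwise, there is $c_G>0$ such that $\ms(G,r)\leqslant(1-c_G)r^{-2}$ for every $r\geqslant2$.
\end{enumerate}
In both cases, $\ms(G,r)$ is bounded below by a positive number depending only on $r$.
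\end{theorem}

Thus $\ms(G,r)=r^{-2}$ for $\mathrm{SO}(n)$ with $n\geqslant 2$ and for $\mathrm{U}(n)$, while the formula fails for $\mathrm{SU}(2)$ and all the compact symplectic groups. Corollary~\ref{cor: powers} shows that $\ms(\mathrm{SU}(2)^{\NN},r)$ lies between $r^{-C}$ and $r^{-2-c}$ for some $C,c>0$.

We do not obtain the exact value of $\ms(G,r)$ in case (2). We also do not answer the original question of \cite{BRM}, which concerns discrete groups; see Remark~\ref{rem: finite}.

\subsection{Structure}
Section~2 fixes the notation and collects facts about the squaring map. Section~3 proves uniform recurrence along squares, and Section~4 deduces Theorem~\ref{thm: roth}. Section~5 is devoted to Theorem~\ref{thm: ms}. A rounding lemma for colourings is proved in the appendix.

\section{Preliminaries}

Compact groups are Hausdorff, and integrals over them are taken with respect to normalized Haar measure. Functions denoted by $f$ or $f'$ are real-valued, and $\|f\|$ is the $L^2$-norm. If $f$ is defined on a product $G_1\times G_2$ and $x\in G_1$, we write $f_x=f(x,\cdot)$.

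\begin{definition}
For $f,f'\in L^2(G)$ and $y\in G$, put
$$\Phi(f,f')(y):=\int f(x)f'(s_y(x))\,dx,\qquad \Lambda_2(f,f'):=\int\Phi(f,f')(y)\,dy.$$
For bounded $f$, put $\Lambda_3(f):=\int f(y)\Phi(f,f)(y)\,dy$.
\end{definition}

Each $s_y$ is a measure-preserving involution. Hence $\Phi$ is symmetric in $f$ and $f'$, and $|\Phi(f,f')(y)|\leqslant\|f\|\,\|f'\|$. The substitution $y=xg$ gives
$$\Lambda_2(f,f')=\iint f(x)f'(xg^2)\,dx\,dg=\langle f,Sf'\rangle,$$
and it identifies $\Lambda_3(f)$ with the integral in Theorem~\ref{thm: roth}.

We refer to \cite{BtD} for the standard structure and representation theory of compact groups.

\begin{fact}[Frobenius--Schur]\label{fact: FS}
Let $\pi$ be an irreducible unitary representation of $G$, of dimension $d_\pi$. Then
$$\int\pi(g^2)\,dg=\frac{\iota(\pi)}{d_\pi}\Id,\qquad \iota(\pi)\in\{1,0,-1\}.$$
Moreover, $\iota(\pi)=-1$ if and only if $\pi$ is quaternionic, meaning that it commutes with an antilinear map $J$ satisfying $J^2=-\Id$.
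\end{fact}

Thus $S$ acts on the matrix coefficients of $\pi$ as the scalar $\iota(\pi)/d_\pi$. The Peter--Weyl theorem now gives the following.

\begin{cor}\label{cor: spectrum}
Let $f,f'\in L^2(G)$.
\begin{enumerate}
\item If $G$ has no quaternionic irreducible representation, then $\Lambda_2(f,f)\geqslant(\int f)^2$.
\item If every nontrivial irreducible representation of $G$ has dimension at least $D$, then $\Lambda_2(f,f')\geqslant\int f\int f'-\|f\|\,\|f'\|/D$.
\end{enumerate}
\end{cor}

By a \emph{simple factor} we mean a simply connected compact Lie group with simple Lie algebra. Let $D(K)$ be the least dimension of a nontrivial irreducible representation of a simple factor $K$. Such a representation is faithful on the Lie algebra, so
\begin{equation}\label{eq: dim}
D(K)\geqslant2\qquad\text{and}\qquad\dim K\leqslant D(K)^2.
\end{equation}

\begin{remark}\label{rem: reduction}
To bound $\Lambda_2$ or $\Lambda_3$ from below, for $[0,1]$-valued functions with prescribed means on connected compact groups, it is enough to consider
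\begin{equation}\label{eq: product}
G=\mathbb{T}\times K_1\times\cdots\times K_n,
\end{equation}
where $\mathbb{T}$ is a finite-dimensional torus and the $K_i$ are simple factors.

Indeed, a compact group is the inverse limit of its Lie quotients. Averaging a function over the kernels of these quotients preserves its mean and the bounds $0\leqslant f\leqslant1$, and the averages converge to it in $L^2$. Both $\Lambda_2$ and $\Lambda_3$ are $L^2$-continuous on $[0,1]$-valued functions, and both are unchanged by pulling back along a continuous surjective homomorphism. Finally, every connected compact Lie group is a quotient of a group of the form \eqref{eq: product}.
\end{remark}

For a connected compact Lie group $K$, let $\lambda_K$ be the law of $hth^{-1}$, where $h$ is uniform in $K$ and $t$ is independent of $h$ and uniform in a maximal torus. The next lemma is standard.

\begin{lemma}\label{lemma: squares}
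Let $K$ be a connected compact Lie group, and let $\nu_K$ be the law of $g^2$ for uniform $g\in K$.
\begin{enumerate}
\item We have $\nu_K\geqslant2^{-\dim K}m$.
\item The measure $\lambda_K$ is equivalent to $m$ and is invariant under $g\mapsto g^l$ for every $l\geqslant1$.
\item The measure $\nu_K$ is absolutely continuous with respect to $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a bi-invariant Riemannian metric. Then $m$ is a multiple of the $(\dim K)$-dimensional Hausdorff measure, and squaring is $2$-Lipschitz. It is also onto, since every element lies in a torus. Thus every Borel set $E$ is the image of $\{g:g^2\in E\}$, and $m(E)\leqslant2^{\dim K}\nu_K(E)$.

The equivalence in (2) is a consequence of the Weyl integration formula, whose weight is positive almost everywhere on the torus. The invariance holds because $t\mapsto t^l$ preserves Haar measure on a torus. Pushing $m\ll\lambda_K$ forward by squaring gives $\nu_K\ll\lambda_K\ll m$.
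\end{proof}

\section{Recurrence along squares}

In this section we bound $\Lambda_2$ from below. We allow two different functions, since Section~4 applies the bound to different fibres of one function.

\subsection{Factors of bounded dimension}

\begin{lemma}\label{lemma: reverse}
Let $(X,m)$ be a probability space and let $0<\varepsilon\leqslant1$. Let $P$ be a probability measure on $X\times X$ with both marginals equal to $m$ and with $P\geqslant\varepsilon\,m\otimes m$. If $q\geqslant8\varepsilon^{-2}$, then all bounded measurable $\varphi,\psi\geqslant0$ satisfy
$$\int\varphi(x)^q\psi(x')^q\,dP(x,x')\geqslant\Big(\int\varphi\Big)^q\Big(\int\psi\Big)^q.$$
\end{lemma}

\begin{proof}
We may assume that $\int\varphi=\int\psi=1$. Put $h=\varphi-1$ and $k=\psi-1$, and let
$$u(x,x')=\varphi(x)\psi(x')-1=h(x)+k(x')+h(x)k(x').$$
The function $R(t)=(1+t)^q-1-qt$ is convex and nonnegative on $[-1,\infty)$. We have to show that the right-hand side of
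\begin{equation}\label{eq: expansion}
\int(1+u)^q\,dP-1=q\int h(x)k(x')\,dP+\int R(u)\,dP
\end{equation}
is nonnegative. Write $h_\pm$ and $k_\pm$ for the positive and negative parts, and set
$$M:=\|h_+\|\,\|k_-\|+\|h_-\|\,\|k_+\|.$$
By Cauchy--Schwarz, the first term on the right of \eqref{eq: expansion} is at least $-qM$.

Taylor's formula gives
$$R(t)=q(q-1)t^2\int_0^1(1-s)(1+st)^{q-2}\,ds\geqslant\frac{q(q-1)}{2}t_+^2+(q-1)t_-^2,$$
where for $t<0$ we used $1+st\geqslant1-s$. The average of $u$ in $x'$ is $h(x)$, and its average in $x$ is $k(x')$. Jensen's inequality, followed by the inequality of arithmetic and geometric means, therefore yields
\begin{align*}
\int R(u)\,dP&\geqslant\varepsilon\iint R(u)\,dm\,dm\geqslant\frac{\varepsilon}{2}\Big(\int R(h)+\int R(k)\Big)\\
&\geqslant\varepsilon(q-1)\sqrt{q/2}\;M\geqslant2(q-1)M\geqslant qM.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop: bounded factors}
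Let $G$ be a finite product of connected compact Lie groups, each of dimension at most $\ell$, and put $q_\ell=8\cdot4^\ell$. For all measurable $f,f'\colon G\to[0,1]$,
$$\Lambda_2(f,f')\geqslant\Big(\int f\int f'\Big)^{q_\ell}.$$
\end{proposition}

\begin{proof}
Let $q=q_\ell$. We claim that $\Lambda_2(\varphi^q,\psi^q)\geqslant(\int\varphi\int\psi)^q$ for all bounded $\varphi,\psi\geqslant0$. For a single factor, apply Lemma~\ref{lemma: reverse} to the law of $(x,xg^2)$. By Lemma~\ref{lemma: squares}(1), we may take $\varepsilon=2^{-\ell}$.

Suppose that the claim holds for $G_1$ and $G_2$. Given $\varphi,\psi$ on $G_1\times G_2$, let $\bar\varphi,\bar\psi$ be their averages over $G_2$. Then
$$\Lambda_2(\varphi^q,\psi^q)=\int_{G_1}\int_{G_1}\Lambda_2\big(\varphi_x^q,\psi_{xg^2}^q\big)\,dx\,dg\geqslant\Lambda_2(\bar\varphi^q,\bar\psi^q)\geqslant\Big(\int\varphi\int\psi\Big)^q.$$
The claim follows by induction. It implies the proposition because $f\geqslant f^q$ and $f'\geqslant(f')^q$.
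\end{proof}

\subsection{Arbitrary connected groups}
For $0<\delta\leqslant1$, put
$$c_1(\delta):=\frac{\delta^2}{8}\Big(\frac{\delta}{2}\Big)^{2q_\ell},\qquad\text{where }\ell=\lceil16\delta^{-2}\rceil.$$

\begin{theorem}\label{thm: two points}
Let $G$ be a connected compact group, and let $f,f'\colon G\to[0,1]$ be measurable with means at least $\delta$. Then $\Lambda_2(f,f')\geqslant c_1(\delta)$.
\end{theorem}

\begin{proof}
We may assume that $G$ has the form \eqref{eq: product}. Write $G=H\times L$, where $L$ is the product of the simple factors of dimension greater than $\ell$. Then $H$ is a product of circles and simple factors of dimension at most $\ell$. By \eqref{eq: dim}, every nontrivial irreducible representation of $L$ has dimension at least $4/\delta$.

For $x\in H$, let $F(x)=\int_Lf_x$ and $F'(x)=\int_Lf'_x$. The sets $E=\{F\geqslant\delta/2\}$ and $E'=\{F'\geqslant\delta/2\}$ have measure at least $\delta/2$. Take $x\in E$ and $x'\in E'$, and put $a=\sqrt{F(x)F'(x')}\geqslant\delta/2$. Since $\|f_x\|\,\|f'_{x'}\|\leqslant a$, Corollary~\ref{cor: spectrum}(2) gives
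$$\Lambda_2(f_x,f'_{x'})\geqslant a(a-\delta/4)\geqslant\delta^2/8.$$
All other pairs of fibres contribute nonnegatively. Hence $\Lambda_2(f,f')\geqslant(\delta^2/8)\Lambda_2(1_E,1_{E'})$, and we conclude by applying Proposition~\ref{prop: bounded factors} to $H$.
\end{proof}

We obtain the compact counterpart of the product set statement sought in \cite{BRM}.

\begin{cor}\label{cor: symmetric}
Let $G$ be a connected compact group and let $m(A)\geqslant\delta>0$. Then $A$ has a symmetric subset of measure at least $c_1(\delta)$. Moreover, there is $B\subseteq G$ with $m(B)\geqslant c_1(\delta)$ and $BB\subseteq AA^{-1}$.
\end{cor}

\begin{proof}
The average of $m(A\cap s_y(A))$ over $y$ is $\Lambda_2(1_A,1_A)$, so some $y$ satisfies $m(A\cap s_y(A))\geqslant c_1(\delta)$. The set $B=(A\cap s_y(A))y^{-1}$ equals its own inverse. Thus $BB=BB^{-1}\subseteq AA^{-1}$.
\end{proof}

\begin{question}
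Does Theorem~\ref{thm: two points} hold with $\delta^C$ in place of $c_1(\delta)$, for an absolute constant $C$?
\end{question}

\section{Three-term progressions}

To pass from $\Lambda_2$ to $\Lambda_3$, we must prevent $\Phi(f,f)$ from being concentrated where $f$ vanishes. We do this by bounding the variance of $\Phi$ on suitable fibres.

\subsection{Dependence on the centre}
Throughout this subsection, $K=K_1\times\cdots\times K_n$ is a product of simple factors and $D_i=D(K_i)$. For $I\subseteq\{1,\ldots,n\}$, let $K_I=\prod_{i\in I}K_i$. Let $E_i$ be the operator of averaging over the $i$th coordinate. Every $f\in L^2(K)$ has the orthogonal decomposition
$$f=\sum_{U\subseteq\{1,\ldots,n\}}f^U,\qquad f^U=\prod_{i\in U}(\Id-E_i)\prod_{i\notin U}E_i\,f.$$
The term $f^U$ belongs to the representations that are nontrivial exactly on the factors indexed by $U$. Put
$$w(U):=\sum_{i\in U}\log D_i\geqslant|U|\log2.$$

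\begin{lemma}\label{lemma: decay}
If $f,f'\colon K\to[-1,1]$ are measurable, then
$$\|\Phi(f,f')\|^2\leqslant\sum_Ue^{-w(U)/4}\|f^U\|^2.$$
\end{lemma}

\begin{proof}
Write $\Phi(y)=\int f(s_y(x))f'(x)\,dx$. Expand the square using the variables $x$ and $xb$, and substitute $y=xa$. This gives
$$\|\Phi\|^2=\iint f'(x)f'(xb)\Big(\int f(xa^2)f(xab^{-1}a)\,da\Big)\,dx\,db.$$
By Cauchy--Schwarz, with the second copy of $a$ written as $ag$,
$$\|\Phi\|^4\leqslant\int_{K^4}f(xa^2)f(xab^{-1}a)f(xagag)f(xagb^{-1}ag)\,dx\,db\,da\,dg.$$
The change of variables $h=xa$, $u=xa^2$, $v=xab^{-1}a$ preserves measure. It turns the four arguments into $u$, $v$, $(hgh^{-1})ug$, and $(hgh^{-1})vg$. Therefore
\begin{equation}\label{eq: CS}
\|\Phi\|^4\leqslant\iint\Psi(hg^{-1}h^{-1},g)\,dg\,dh,\qquad\Psi(k,g):=\Big(\int f(u)f(k^{-1}ug)\,du\Big)^2.
\end{equation}

The function $\Psi$ is continuous and positive definite on $K\times K$. So it has a uniformly convergent expansion
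$$\Psi(k,g)=\sum_{\sigma,\tau}\tr\big((\sigma(k)\otimes\tau(g))B_{\sigma,\tau}\big),$$
where $\sigma,\tau$ run over the irreducible representations of $K$ and the matrices $B_{\sigma,\tau}$ are positive semidefinite. By Schur orthogonality, the double integral in \eqref{eq: CS} equals $\sum_\sigma d_\sigma^{-2}\tr B_{\sigma,\sigma}$.

Choose a random set $I$ by including each $i$ independently with probability $1-D_i^{-2}$. The probability that $\sigma$ is trivial on $K_I$ is the product of $D_i^{-2}$ over the factors on which $\sigma$ is nontrivial. This is at least $d_\sigma^{-2}$. Writing $L_k$ for left translation, we obtain
\begin{equation}\label{eq: random subgroup}
\|\Phi\|^4\leqslant\sum_{\sigma,\tau}\PP(\sigma\text{ is trivial on }K_I)\tr B_{\sigma,\tau}=\EE_I\int_{K_I}\langle L_kf,f\rangle^2\,dk.
\end{equation}

Now $\langle L_kf,f\rangle=\sum_U\langle L_kf^U,f^U\rangle$. If a vector $v$ lies in a multiple of an irreducible representation of $K_I$ of dimension $d$, then Schur orthogonality gives $\int_{K_I}|\langle L_kv,v\rangle|^2\,dk\leqslant\|v\|^4/d$. Coefficients of inequivalent representations are orthogonal, and all representations of $K_I$ occurring in $f^U$ have dimension at least $\prod_{i\in U\cap I}D_i$. Hence
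$$\EE_I\int_{K_I}\langle L_kf^U,f^U\rangle^2\,dk\leqslant\|f^U\|^4\prod_{i\in U}\Big(\frac1{D_i^2}+\frac{1-D_i^{-2}}{D_i}\Big).$$
Since $D_i\geqslant2$, each factor of the last product is at most $5/(4D_i)\leqslant D_i^{-1/2}$. Take square roots in \eqref{eq: random subgroup} and apply Minkowski's inequality to the sum over $U$.
\end{proof}

Fix $t>0$ and consider the smoothing operator
$$T:=\prod_i\big(D_i^{-t}\Id+(1-D_i^{-t})E_i\big),\qquad\text{so that}\qquad Tf=\sum_Ue^{-tw(U)}f^U.$$
It maps $[0,1]$-valued functions to $[0,1]$-valued functions.

\begin{definition}
The \emph{influence} of the $i$th coordinate on $f$, with parameter $t$, is
$$\Inf_i(f):=\|(\Id-E_i)Tf\|^2=\sum_{U\ni i}e^{-2tw(U)}\|f^U\|^2.$$
\end{definition}

Since $s\,4^{-ts}\leqslant1/t$ for $s\geqslant0$, every $f\colon K\to[0,1]$ satisfies
\begin{equation}\label{eq: influences}
\Inf_i(f)\leqslant D_i^{-2t}\leqslant1\qquad\text{and}\qquad\sum_i\Inf_i(f)\leqslant1/t.
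\end{equation}
The weights were chosen for the first inequality, which bounds the dimension of any factor of large influence.

\begin{proposition}\label{prop: variance}
If $f,f'\colon K\to[0,1]$ are measurable, then
$$\big\|\Phi(f,f')-\Lambda_2(f,f')\big\|\leqslant6t+\Big(\sum_i\Inf_i(f)\Inf_i(f')\Big)^{1/2}.$$
\end{proposition}

\begin{proof}
For $w\geqslant0$ we have $(1-e^{-tw})^2e^{-w/4}\leqslant t^2w^2e^{-w/4}\leqslant9t^2$. By Lemma~\ref{lemma: decay} and the symmetry of $\Phi$, each term on the right of
$$\Phi(f,f')-\Phi(Tf,Tf')=\Phi(f-Tf,f')+\Phi(Tf,f'-Tf')$$
has norm at most $3t$. So it suffices to bound the variance of $\Phi(F,F')$, where $F=Tf$ and $F'=Tf'$.

Reflections act coordinatewise and preserve measure in each coordinate. Thus, for every $i$,
$$\Phi(F,F')=\Phi(E_iF,E_iF')+\Phi(F-E_iF,F'-E_iF').$$
The first summand does not depend on the $i$th coordinate of the centre. The second is bounded pointwise by $(\Inf_i(f)\Inf_i(f'))^{1/2}$. The orthogonal decomposition now gives
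\[\Var\Phi(F,F')\leqslant\sum_i\|(\Id-E_i)\Phi(F,F')\|^2\leqslant\sum_i\Inf_i(f)\Inf_i(f').\qedhere\]
\end{proof}

\subsection{Progressions in the base}
In the next lemma, the dimension of the torus is unrestricted.

\begin{lemma}\label{lemma: base}
For all $\delta>0$ and $N\geqslant0$ there is $\beta=\beta(\delta,N)\in(0,1]$ with the following property. Let $G=\mathbb{T}\times H$, where $\mathbb{T}$ is a torus and $H$ is a product of simple factors with $\dim H\leqslant N$. Let $E\subseteq G$ have measure at least $\delta$, and let $Z\subseteq G\times G$ have measure at most $\beta$. Then
$$(m\otimes m)\big\{(x,g)\;:\;x,xg,xg^2\in E,\ (x,xg^2)\notin Z\big\}\geqslant\beta.$$
\end{lemma}

\begin{proof}
There are finitely many possibilities for $H$ up to isomorphism, so we may fix $H$. Put $W=\{(x,g):x,xg,xg^2\in E\}$. By Roth's theorem \cite{Roth}, there is $M=M(\delta)$ such that every subset of $\{1,\ldots,M\}$ of density at least $\delta/2$ contains $j,j+l,j+2l$ for some $l\geqslant1$.

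Choose $x\in G$ uniformly, and choose $g$ independently with law $m_{\mathbb{T}}\otimes\lambda_H$. The set $\{j\leqslant M:xg^j\in E\}$ has expected density at least $\delta$. So it contains a progression with probability at least $\delta/2$. By Lemma~\ref{lemma: squares}(2), each pair $(xg^j,g^l)$ has the same law as $(x,g)$. A union bound gives
$$\PP\big((x,g)\in W\big)\geqslant\delta/(2M^2).$$
The law of $(x,g)$ has an integrable density with respect to $m\otimes m$, and the distribution of this density depends only on $H$. Consequently $(m\otimes m)(W)\geqslant\beta_1$ for some $\beta_1=\beta_1(\delta,H)>0$.

Now let $x$ and $g$ be independent and uniform. Squaring preserves Haar measure on $\mathbb{T}$. By Lemma~\ref{lemma: squares}(3), the law of $(x,xg^2)$ therefore also has an integrable density whose distribution depends only on $H$. So there is $\beta_2=\beta_2(\delta,H)>0$ such that $(m\otimes m)(Z)\leqslant\beta_2$ implies $\PP((x,xg^2)\in Z)\leqslant\beta_1/2$. Take $\beta=\min(\beta_1/2,\beta_2)$.
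\end{proof}

\subsection{The energy increment}

\begin{proof}[Proof of Theorem~\ref{thm: roth}]
We may assume that $\delta\leqslant1$ and that $G$ has the form \eqref{eq: product}. Put
$$\gamma=c_1(\delta/2),\qquad t=\frac{\delta\gamma}{48},\qquad\theta=\Big(\frac{\delta\gamma}{8}\Big)^2,\qquad\kappa=\frac{\delta t\theta}{8}.$$
Starting from $N_0=0$, define recursively
$$\beta_k=\beta(\delta/4,N_k),\qquad\eta_k=\frac{t\theta\beta_k}{2},\qquad N_{k+1}=N_k+\frac{\eta_k^{-1/t}}{t\eta_k}.$$
All these numbers depend only on $\delta$.

For $J\subseteq\{1,\ldots,n\}$, write $G=G_J\times K_{J^c}$ with $G_J=\mathbb{T}\times K_J$. For $x\in G_J$, the fibre $f_x$ is a function on $K_{J^c}$, and we compute its influences in that group with parameter $t$. Decompose $f=\sum_Uf^U$ with respect to the coordinates $K_1,\ldots,K_n$. For $i\notin J$, put
$$a_i(J):=\int_{G_J}\Inf_i(f_x)\,dx=\sum_{U\ni i}e^{-2tw(U\setminus J)}\|f^U\|^2.$$
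Define the energy
$$\mathcal{E}(J):=\sum_Ue^{-2tw(U\setminus J)}\|f^U\|^2\in[0,1].$$
We have $e^{2tw(V)}-1\geqslant t|V|$ for every $V$. Using this with $V=U\cap(J'\setminus J)$ shows that
\begin{equation}\label{eq: increment}
\mathcal{E}(J')-\mathcal{E}(J)\geqslant t\sum_{i\in J'\setminus J}a_i(J)\qquad\text{whenever }J\subseteq J'.
\end{equation}

Let $J_0=\emptyset$ and $J_{k+1}=J_k\cup\{i\notin J_k:a_i(J_k)>\eta_k\}$. By \eqref{eq: influences}, at most $1/(t\eta_k)$ indices are added at step $k$, and each satisfies $\dim K_i\leqslant D_i^2\leqslant\eta_k^{-1/t}$. Hence $\dim K_{J_k}\leqslant N_k$. Since the energy lies in $[0,1]$, there is $k\leqslant1/\kappa$ with $\mathcal{E}(J_{k+1})-\mathcal{E}(J_k)\leqslant\kappa$. Fix such a $k$, and put $J=J_k$ and $J'=J_{k+1}$.

Consider the sets
\begin{align*}
E&=\Big\{x\in G_J\;:\;\int f_x\geqslant\frac{\delta}{2},\ \sum_{i\in J'\setminus J}\Inf_i(f_x)\leqslant\frac{\theta}{2}\Big\},\\
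Z&=\Big\{(x,x')\in G_J\times G_J\;:\;\sum_{i\notin J'}\Inf_i(f_x)\Inf_i(f_{x'})>\frac{\theta}{2}\Big\}.
\end{align*}
The first condition defining $E$ holds on a set of measure at least $\delta/2$. By \eqref{eq: increment} and Markov's inequality, the second fails on a set of measure at most $2\kappa/(t\theta)=\delta/4$. Thus $m(E)\geqslant\delta/4$. Similarly,
$$(m\otimes m)(Z)\leqslant\frac{2}{\theta}\sum_{i\notin J'}a_i(J)^2\leqslant\frac{2\eta_k}{t\theta}=\beta_k.$$
By Lemma~\ref{lemma: base}, the pairs $(x,g)\in G_J\times G_J$ with $x,xg,xg^2\in E$ and $(x,xg^2)\notin Z$ form a set of measure at least $\beta_k$.

Fix such a pair. All influences are at most $1$, so
$$\sum_{i\notin J}\Inf_i(f_x)\Inf_i(f_{xg^2})\leqslant\theta.$$
Theorem~\ref{thm: two points} gives $\Lambda_2(f_x,f_{xg^2})\geqslant\gamma$. Integrating over $K_{J^c}$ and using Proposition~\ref{prop: variance}, we obtain
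\begin{align*}
\iint f_x(z)f_{xg}(zh)f_{xg^2}(zh^2)\,dz\,dh&=\int f_{xg}(y)\,\Phi(f_x,f_{xg^2})(y)\,dy\\
&\geqslant\frac{\delta\gamma}{2}-6t-\sqrt{\theta}=\frac{\delta\gamma}{4}.
\end{align*}
The other pairs contribute nonnegatively. Therefore
\[\Lambda_3(f)\geqslant\frac{\delta\gamma}{4}\min_{0\leqslant k\leqslant1/\kappa}\beta_k=:c(\delta)>0.\qedhere\]
\end{proof}

\begin{remark}\label{rem: finite}
An extension to all finite groups, even for $\Lambda_2(1_A,1_A)$, would contain the problem on clique differences discussed by Alon \cite{Alon}, which goes back to Gowers. To see this, give $\mathbb{F}_2^n\times\mathbb{F}_2^{n\times n}$ the product
$$(v,M)(v',M')=(v+v',M+M'+v(v')^{\mathsf T}).$$
Then $(v,M)^2=(0,vv^{\mathsf T})$. Let $\mathcal{F}$ be a family of graphs on $n$ vertices, no two of which have a clique as their symmetric difference. Let $A$ consist of the pairs $(v,M)$ such that the entries of $M$ above the diagonal describe a member of $\mathcal{F}$. Then $m(A)$ is the density of $\mathcal{F}$, while $\Lambda_2(1_A,1_A)\leqslant(n+1)2^{-n}$.
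\end{remark}

\section{Maximal symmetry numbers}

A quaternionic representation immediately gives a function that is negatively correlated with its reflections on average. The definition of $\ms(G,r)$ involves the best centre, however, so we need negative correlation for every centre at once.

\subsection{Negative correlation with all reflections}

\begin{proposition}\label{prop: negative}
Let $G$ be a connected compact Lie group with a quaternionic irreducible representation. Then there is a continuous $h\colon G\to\mathbb{R}$ such that $\int h=0$ and $\Phi(h,h)(y)<0$ for every $y\in G$.
\end{proposition}

\begin{proof}
Let $\pi$ be quaternionic, with highest weight $\omega\neq0$ and antilinear map $J$ as in Fact~\ref{fact: FS}. Fix a bi-invariant Riemannian distance $d$ on $G$. Below, $C$ denotes constants depending only on $G$, $d$, and $\pi$.

For odd $k$, let $\pi_k$ be the irreducible representation with highest weight $k\omega$, and let $d_k$ be its dimension. It is self-dual, because $\pi$ is, and it occurs exactly once in $\pi^{\otimes k}$. So it is preserved by $J^{\otimes k}$, whose square is $-\Id$. Hence $\pi_k$ is quaternionic. The Weyl dimension formula and the inclusion in $\pi^{\otimes k}$ give
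$$2\leqslant d_k\leqslant Ck^C,\qquad\|\pi_k(y)-\pi_k(y')\|_{\mathrm{op}}\leqslant Ck\,d(y,y').$$

Let $\mathcal{H}_k$ be the space of real-valued functions of the form $x\mapsto\tr(B\pi_k(x))$. By self-duality, it has real dimension $d_k^2$ and is preserved by the orthogonal involution $V_yf=f\circ s_y$. The formula
$$\tr\big(B\pi_k(s_y(x))\big)=\tr\big(\pi_k(y)B\pi_k(y)\pi_k(x)^{-1}\big)$$
shows that
\begin{equation}\label{eq: Lipschitz}
\big\|(V_y-V_{y'})|_{\mathcal{H}_k}\big\|_{\mathrm{op}}\leqslant Ck\,d(y,y').
\end{equation}
The trace of $V_y$ on $\mathcal{H}_k$ is an integer depending continuously on $y$, so it is constant. On $\mathcal{H}_k$ we have $\int V_y\,dy=S=-d_k^{-1}\Id$. Therefore this trace is $-d_k$ for every $y$.

Let $N$ be large. Choose independent standard Gaussian vectors $\xi_k\in\mathcal{H}_k$ for $k=1,3,\ldots,2N-1$, and put
$$h=\sum_kd_k^{-1/2}\xi_k.$$
This function is continuous and has mean zero. Fix $y$. The spaces $\mathcal{H}_k$ are mutually orthogonal, so diagonalizing $V_y$ on each of them gives
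$$\Phi(h,h)(y)=\sum_j\alpha_jX_j^2.$$
Here the $X_j$ are independent standard normal variables, and $\mathcal{H}_k$ contributes $d_k^2$ coefficients equal to $\pm d_k^{-1}$. By the trace computation,
$$\sum_j\alpha_j=-N,\qquad\sum_j\alpha_j^2=N,\qquad|\alpha_j|\leqslant\frac12.$$
For $|u|\leqslant1/4$ we have $\EE e^{u(X_j^2-1)}=e^{-u}(1-2u)^{-1/2}\leqslant e^{2u^2}$. Taking $u=\alpha_j/8$ and applying Markov's inequality, we get
\begin{equation}\label{eq: tail}
\PP\big(\Phi(h,h)(y)\geqslant-N/2\big)\leqslant e^{-N/16+N/32}=e^{-N/32}.
\end{equation}

Also $\EE\|h\|^2=\sum_kd_k\leqslant CN^C$. By Markov's inequality and \eqref{eq: Lipschitz}, with probability at least $1/2$ the function $\Phi(h,h)$ is $L$-Lipschitz, for a deterministic $L\leqslant CN^C$. Choose a $(1/L)$-net in $G$ of size polynomial in $N$. For large $N$, \eqref{eq: tail} and a union bound give an $h$ for which $\Phi(h,h)$ is $L$-Lipschitz and is below $-N/2$ on the whole net. Then $\Phi(h,h)\leqslant-N/2+1<0$ everywhere.
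\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm: ms}]
Every $r$-colouring has a class of measure at least $1/r$. So Corollary~\ref{cor: symmetric} gives $\ms(G,r)\geqslant c_1(1/r)$, which is the last assertion. In case (1), Corollary~\ref{cor: spectrum}(1) gives $\ms(G,r)\geqslant r^{-2}$ in the same way.

For the upper bounds, note that colourings pull back from quotients. Hence $\ms(G,r)\leqslant\ms(G/N,r)$ for every closed normal subgroup $N$. In case (1), pass to a nontrivial Lie quotient and apply Lemma~\ref{lemma: rounding} to the constant functions $f_i=1/r$. This gives $\ms(G,r)\leqslant r^{-2}$.

In case (2), replace $G$ by its image under a quaternionic irreducible representation. Take $h$ from Proposition~\ref{prop: negative}, scaled so that $|h|\leqslant1/2$. By compactness, $\Phi(h,h)\leqslant-c_G$ for some $c_G>0$. For $r\geqslant2$, choose $a_1,\ldots,a_r$ with $\sum_ia_i=0$ and $1\leqslant|a_i|\leqslant2$. One can use pairs $1,-1$ and, if $r$ is odd, one triple $1,1,-2$. The functions $f_i=(1+a_ih)/r$ take values in $[0,1]$ and sum to $1$. Since $\int h=0$,
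$$\Phi(f_i,f_i)=\frac{1+a_i^2\,\Phi(h,h)}{r^2}\leqslant\frac{1-c_G}{r^2}.$$
Lemma~\ref{lemma: rounding} completes the proof.
\end{proof}

\begin{cor}\label{cor: powers}
Let $K$ be a connected compact Lie group with a quaternionic irreducible representation. There are $C,c>0$ such that, for all $r\geqslant2$,
$$r^{-C}\leqslant\ms(K^{\NN},r)\leqslant r^{-2-c}.$$
\end{cor}

\begin{proof}
Proposition~\ref{prop: bounded factors} extends to $K^{\NN}$ by approximation with functions of finitely many coordinates. This gives the lower bound with $C=2q_{\dim K}$.

Product colourings show that $\ms(K^k,2^k)\leqslant\ms(K,2)^k$. If $2^k\leqslant r<2^{k+1}$, Theorem~\ref{thm: ms}(2) therefore gives
$$\ms(K^{\NN},r)\leqslant4^{-k}(1-c_K)^k\leqslant4r^{-2}(1-c_K)^k.$$
This is the required upper bound for all sufficiently large $r$. After decreasing $c$, the finitely many remaining values are covered by $\ms(K^{\NN},r)\leqslant(1-c_K)r^{-2}$.
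\end{proof}

\appendix

\section{Rounding colourings}

Random colourings of a fine partition are used for upper bounds in \cite{BVV}. We record the version needed above.

\begin{lemma}\label{lemma: rounding}
Let $G$ be a nontrivial connected compact Lie group, and let $f_1,\ldots,f_r\colon G\to[0,1]$ be continuous with $\sum_if_i=1$. Then
$$\ms(G,r)\leqslant\max_i\;\sup_y\;\Phi(f_i,f_i)(y).$$
\end{lemma}

\begin{proof}
Let $n=\dim G\geqslant1$ and fix a bi-invariant Riemannian distance $d$. Constants $C$ depend only on $G$ and $d$. For small $\varepsilon>0$, cover $G$ by balls $B_j=B(x_j,\varepsilon)$, where $1\leqslant j\leqslant M\leqslant C\varepsilon^{-n}$. Put $Q_j=B_j\setminus\bigcup_{l<j}B_l$. Give the cell $Q_j$ colour $i$ with probability $f_i(x_j)$, independently for different $j$. Let $A_i$ be the colour classes, and put $X_{i,y}=m(A_i\cap s_y(A_i))$.

The points $x$ and $s_y(x)$ lie in different cells unless $d(1,(x^{-1}y)^2)\leqslant2\varepsilon$. The measure of the set of such $x$ does not depend on $y$, and it tends to $0$ with $\varepsilon$ by Lemma~\ref{lemma: squares}(3). By uniform continuity of the $f_i$,
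$$\EE X_{i,y}=\Phi(f_i,f_i)(y)+o(1)\qquad\text{uniformly in }y.$$

McDiarmid's inequality \cite{McD} states that if changing the $j$th of several independent variables changes $X$ by at most $b_j$, then $\PP(X\geqslant\EE X+\eta)\leqslant\exp(-2\eta^2/\sum_jb_j^2)$. Here we may take $b_j=2m(Q_j)$, so $\sum_jb_j^2\leqslant C\varepsilon^n$. For fixed $\eta>0$, this gives
$$\PP\big(X_{i,y}\geqslant\EE X_{i,y}+\eta\big)\leqslant\exp(-\eta^2\varepsilon^{-n}/C).$$

Each $s_y$ is an isometry, and $d(s_y(x),s_{y'}(x))\leqslant2d(y,y')$. The measure of a ball is a Lipschitz function of its radius, so $m(s_y(B_j)\triangle s_{y'}(B_j))\leqslant Cd(y,y')$. Every $A_i$ is a Boolean combination of the $B_j$, and therefore
$$|X_{i,y}-X_{i,y'}|\leqslant C\varepsilon^{-n}d(y,y').$$
Take an $\varepsilon^{n+1}$-net of centres, of size polynomial in $1/\varepsilon$, and apply a union bound. For small $\varepsilon$ we obtain a colouring with $X_{i,y}\leqslant\Phi(f_i,f_i)(y)+2\eta$ for all $i$ and $y$. Since $\eta$ was arbitrary, the lemma follows.
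\end{proof}

\end{document}
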